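# An elementary proof that minor-free graphs are 3-choosable with bounded weak diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crouch and Liu proved that graphs excluding a fixed minor can be coloured from lists of size three so that all monochromatic components have bounded weak diameter. We give a short proof from first principles. It uses neither the Graph Minor Structure Theorem nor any result about surfaces. The same argument gives a precolouring extension theorem and shows that proper minor-closed classes have asymptotic dimension at most 2.

## 1. Introduction

All graphs are finite. A colouring of some or all vertices of $G$ has *weak diameter at most $N$* if any two vertices in the same monochromatic component are at distance at most $N$ in $G$.

**Theorem 1** (Crouch and Liu [5, Theorem 1.2]). *For every graph $H$ there is an integer $N$ such that every $H$-minor-free graph, with any assignment $L$ of lists of size 3, has an $L$-colouring of weak diameter at most $N$.*

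**Previous work.** Dvořák and Norin [9] proved this for graphs on a fixed surface, using islands and discharging. The only proof of Theorem 1 that I know is the one in [5]. It combines the Dvořák–Norin theorem, the Graph Minor Structure Theorem [15], and a long induction that extends list colourings along tree-decompositions.

The case of identical lists follows from the theorem of Bonamy et al. [4] that proper minor-closed classes have asymptotic dimension at most 2. That theorem was strengthened by Distel [6] and Liu [13]. To my knowledge, all previous proofs even of this case depend on the structure theorem.

**What is new.** Sections 2–5 prove Theorem 1 without invoking any outside result. There are no embeddings, vortices, apex sets or torsos, and the excluded minor is used only in Lemma 2. The proof has two halves:

- a greedy algorithm reduces list colouring to a labelling problem without lists (Lemma 3);
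- the labelling problem is solved using a partition into shortest paths (Lemma 6 and Proposition 8).

Section 6 strengthens Theorem 1 to allow any precolouring of bounded weak diameter. It also recovers the second main theorem of [5] and the dimension bound of [4]. The resulting $N$ is very large, and I make no attempt to optimise it.

**Borrowed ideas.** Lemma 2 is the cop-decomposition argument of [1, 2, 10]. The count in Lemma 4 is the usual one for weak colouring numbers [11], and Lemma 7 is standard [8, 12]. Labellings are a form of Ostrand's covers from dimension theory, and Lemma 6 adapts the finite union theorem (see [3]). Proposition 8 is modelled on Dranishnikov's bound for amalgamated products [7]. Successive rings that each block one colour also appear in [4, 5].

**Notation.** Fix $t\ge\max\{2,|V(H)|\}$ and a $K_t$-minor-free graph $G$ with distance function $d$. Put
$$w=t^2,\qquad M=10(w+1).$$
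For an integer $r\geq1$, the graph $G^r$ joins distinct vertices at distance at most $r$.

Let $\Gamma$ be a graph with $V(\Gamma)\subseteq V(G)$. A *$q$-labelling* of $\Gamma$ gives each vertex $v$ a set $\lambda(v)\subseteq\{1,\dots,M\}$ of at most $q$ *labels*. A path of $\Gamma$ is *open* if some label occurs at none of its vertices. The labelling is *$N$-bounded* if the ends $u,v$ of every open path satisfy $d(u,v)\le N$.

## 2. A deletion game

Two players delete $G$ in rounds. In each round, the first player names a component $C$ of the remaining graph and vertices $x,y\in C$, possibly equal. The second player then deletes a connected set $X\subseteq C$ containing $x$ and $y$. The game ends when nothing remains.

**Lemma 2.** *The first player can ensure that every named component is adjacent to at most $w$ of the previously deleted sets.*

*Proof.* She plays in phases and maintains the following between phases. For each remaining component $C$, there are disjoint, connected, pairwise adjacent sets $B_1,\dots,B_s$, each a union of at most $t$ deleted sets, that together contain all neighbours of $C$. Initially $s=0$.

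To play a phase, pick $C$ and discard the sets $B_i$ not adjacent to it. Then $s\le t-2$, since $G$ has no $K_t$ minor. For each $i$, choose $x_i\in C$ adjacent to $B_i$. Name $C$ with any $x,y$, and let $B$ be the deleted set. While some $x_i$ lies outside $B$, name the component of $C-B$ containing $x_i$, with $x=x_i$ and $y$ a neighbour of $B$, and add the deleted set to $B$.

The phase lasts at most $s+1\le t$ rounds. Each component named in it is adjacent to at most $(s+1)t\le w$ deleted sets. At the end, $B_1,\dots,B_s,B$ serve for every component of $C-B$. ∎

## 3. From labels to lists

**Lemma 3.** *Let $\lambda$ be a 2-labelling of $G$, and let $L$ be a list assignment with $|L(v)|>|\lambda(v)|$ for all $v$. Suppose that every open path of $G$ whose lists share a colour has its ends at distance at most $N$. Then $G$ has an $L$-colouring of weak diameter at most $3N+2$.*

*Proof.* Call a colour *available* at $v$ if $v$ is uncoloured, the colour is in $L(v)$, and no neighbour of $v$ has received it.

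We colour one *cluster* at a time. A cluster is specified by a path $S$ (its *seed*), a colour $a$ available throughout $S$, and a label $h$ (its *tag*). It consists of $S$ and everything reachable from $S$ by moving only to vertices $u$ at which $a$ is available and $h\notin\lambda(u)$. The whole cluster receives colour $a$. Thus the clusters will be exactly the monochromatic components. We maintain the following invariant.

> (I) Distinct clusters adjacent to a common uncoloured vertex have distinct tags.

If an uncoloured vertex $u$ loses an available colour to an adjacent cluster, then the tag of that cluster belongs to $\lambda(u)$. By (I), $u$ loses at most $|\lambda(u)|$ colours. So every uncoloured vertex always has an available colour.

We act as the second player against the strategy of Lemma 2, deleting in each round the set $X$ of vertices coloured in that round. Split the labels into $w+1$ *palettes* of size 10. When $C,x,y$ are named, choose a palette not used for any earlier deleted set adjacent to $C$. The clusters of this round take their tags from this palette in cyclic order.

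**Choosing the seeds.** A *link* is an open path in $C$ with some colour available at all its vertices at the start of the round. Single vertices of $C$ are links, and so are subpaths of links. Choose an $x$–$y$ walk $R=R_1R_2\cdots R_m$ made of links, with consecutive links joined by an edge. Take $m$ minimum and, subject to this, $R$ shortest. Then $R$ is a path. Let $a_i$ be a colour initially available throughout $R_i$.

Start with $X=\emptyset$ and repeat the following step until $y\in X$. If $X=\emptyset$, put $v=x$. Otherwise, let $v$ be the last vertex of $R$ that lies in $X$ or has a neighbour in $X$. Since $y\notin X$, we have $v\notin X$. The vertices after $v$ are uncoloured and have lost no colour in this round. Say $v\in R_i$.

1. If $a_i$ is available at $v$, create a cluster of colour $a_i$ whose seed is the part of $R_i$ from $v$ onwards.
2. Otherwise, create a cluster with seed $v$ and any colour available at $v$.

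The seeds advance along $R$ and $X$ stays connected, so we end with a legal move.

Each $R_i$ contains at most two seeds. Indeed, after a step of type 1 we leave $R_i$. A step of type 2 uses a colour other than $a_i$, so the next step, if it is still in $R_i$, has type 1.

**Checking (I).** Suppose a new cluster and an earlier one have a common uncoloured neighbour $u$. Then $u\in C$. If the earlier cluster comes from a previous round, the two palettes differ.

Otherwise, their seeds lie in links $R_i$ and $R_j$ with $i\le j$. From $u$, take a shortest path to each seed through its cluster. The interior of each path avoids the tag of that cluster, so it is empty or a link. Counting $u$ itself, we can therefore pass from $R_i$ to $R_j$ through at most three links. Minimality of $m$ gives $j-i\le4$. Hence the two clusters are among at most ten consecutive clusters of the round, and their tags differ.

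Finally, the ends of any link are at distance at most $N$. So each seed has weak diameter at most $N$, and every vertex of a cluster is within distance $N+1$ of its seed. This gives the bound $3N+2$. ∎

It remains to find an $N$-bounded 2-labelling of $G$, with $N$ depending only on $t$.

## 4. One label suffices near a few paths

Play the game again, now always deleting a shortest $x$–$y$ path of $C$. This partitions $V(G)$ into paths $P_1,\dots,P_n$. Let $G_i=G[P_i\cup\dots\cup P_n]$, let $d_i$ be its distance function, and let $C_i$ be its component containing $P_i$. We use only the following property.

> (P) Each $P_i$ is a shortest path in $G_i$, and $C_i$ is adjacent to at most $w$ of $P_1,\dots,P_{i-1}$.

Note that $d=d_1\le d_2\le\cdots$ wherever these are defined. For an integer $\rho\ge0$, let $J_\rho$ be the graph on $\{1,\dots,n\}$ in which $i<j$ are adjacent when $d_i(P_i,C_j)\le\rho$. A graph is *chordal* if it has no induced cycle of length at least four.

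**Lemma 4.** *The graph $J_\rho$ is chordal, and each vertex has fewer than $(w+1)^\rho$ smaller neighbours. In particular, its clique number is at most $(w+1)^\rho$.*

*Proof.* If $i<i'$ are smaller neighbours of $j$, then $C_j\subseteq C_{i'}$, so $i$ and $i'$ are adjacent. Applying this to the largest vertex of a cycle proves chordality.

For the count, use induction on $\rho$; the graph $J_0$ has no edges. Let $i$ be a smaller neighbour of $j$. A shortest path in $G_i$ from $C_j$ to $P_i$ first leaves $C_j$ at a vertex of some $P_{j'}$ with $i\le j'<j$. By (P), there are at most $w$ choices for $j'$. Either $i=j'$, or $i$ is a smaller neighbour of $j'$ in $J_{\rho-1}$. So there are at most $w(w+1)^{\rho-1}$ choices for $i$. ∎

We build labellings in stages using the next observation. It holds equally with $d$ replaced by $d_i$.

**Observation 5.** *Suppose the ends of each edge of $\Gamma$ are at distance at most $r$. Let $A,B\subseteq V(\Gamma)$ be disjoint, and let $\Gamma[B]$ have an $N$-bounded labelling. A **connector** is a path of $\Gamma$ between two vertices of $A$ whose interior is empty or is an open path of $\Gamma[B]$. Let $\Gamma_A$ be the graph on $A$ that joins the ends of every connector.*

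*Then the ends of each edge of $\Gamma_A$ are at distance at most $N+2r$. Any $N'$-bounded labelling of $\Gamma_A$ combines with the labelling of $B$ to give an $(N'+2N+2r)$-bounded labelling of $\Gamma[A\cup B]$.*

*Proof.* The first assertion is immediate. For the second, consider an open path of $\Gamma[A\cup B]$; we may assume it meets $A$. Its vertices in $A$, taken in order, form an open path of $\Gamma_A$. The first and last of them are within distance $N+r$ of the respective ends. ∎

For $r\ge1$, define
$$\mu_r(v)=\min\{i:d(v,P_i)\le r\}.$$
By minimality, the whole ball of radius $r$ around $v$ in $G$ lies in $G_{\mu_r(v)}$.

**Lemma 6.** *Let $\Gamma$ be a subgraph of $G^r$. Suppose that each component of $\Gamma$ lies within distance $r$ of a union of at most $k$ of the paths $P_j$. Then $\Gamma$ has an $N$-bounded 1-labelling, where $N$ depends only on $t,k,r$.*

*Proof.* We may assume $\Gamma$ is connected. If $d(v,P_j)\le r$ and $i=\mu_r(v)$, then $i\le j$ and $d_i(P_i,P_j)\le2r$. By Lemma 4, $\mu_r$ therefore takes at most $k(w+1)^{2r}$ values on $\Gamma$. Since $d\le d_i$, it suffices to prove the following claim, for an increasing sequence $(\beta_m)$ depending only on $t$ and $r$.

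> If $\mu_r$ takes $m$ values on a subgraph $\Gamma$ of $G^r$, the least being $i$, then $\Gamma$ has a 1-labelling that is $\beta_m$-bounded with respect to $d_i$.

Use induction on $m$, with $\beta_0=0$ for the empty graph. Let $A=\{v\in V(\Gamma):\mu_r(v)=i\}$ and $B=V(\Gamma)\setminus A$. Label $\Gamma[B]$ by induction. This labelling is $\beta_{m-1}$-bounded for $d_i$, because $d_i\le d_{i'}$ when $i<i'$.

The $r$-balls around vertices of $\Gamma$ lie in $G_i$, so edges of $\Gamma$ have $d_i$-length at most $r$. Hence edges of $\Gamma_A$ have $d_i$-length at most $s=\beta_{m-1}+2r$.

Let $z$ be an end of $P_i$. Give each $v\in A$ the label congruent to $\lfloor d_i(z,v)/s\rfloor$ modulo $M$. Along an open path of $\Gamma_A$, this integer changes by at most one per step and misses a residue class. So $d_i(z,\cdot)$ varies by less than $Ms$ along the path.

The two ends are within $d_i$-distance $r$ of two vertices of $P_i$, whose distances from $z$ then differ by at most $Ms+2r$. Since $P_i$ is a shortest path, the ends are at $d_i$-distance at most $Ms+4r$. Observation 5 proves the claim with $\beta_m=Ms+2\beta_{m-1}+6r$. ∎

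## 5. Two labels suffice everywhere

In a connected graph with a chosen root, *layer $i$* is the set of vertices at distance $i$ from the root.

**Lemma 7.** *In a rooted connected chordal graph:*

*(a) if a connected subgraph $D$ lies in the layers after layer $i$, then its neighbours in layer $i$ form a clique;*

*(b) every clique in a layer $i\ge1$ has a common neighbour in layer $i-1$.*

*Proof.* (a) Suppose two such neighbours are nonadjacent. Join them by a shortest path through $D$ and by a shortest path through the layers before $i$. These paths form an induced cycle of length at least four, a contradiction.

(b) The vertices of the clique have nonempty neighbourhoods in layer $i-1$. Two incomparable neighbourhoods would give an induced 4-cycle, by (a). So the neighbourhoods are nested and have a common vertex. ∎

**Proposition 8.** *Let $\Gamma$ be a subgraph of $G^r$, and let $J$ be a chordal graph on a subset of $\{1,\dots,n\}$ with clique number at most $k$. Suppose $\pi:V(\Gamma)\to V(J)$ sends adjacent vertices to equal or adjacent vertices, and $d(v,P_{\pi(v)})\le r$ for all $v$. Then $\Gamma$ has an $N$-bounded 2-labelling, where $N$ depends only on $t,k,r$.*

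*Proof.* We use induction on $k$, for all $r$ simultaneously. Below, "bounded" means bounded in terms of $t,k,r$.

If $k=1$, then $\pi$ is constant on each component of $\Gamma$, and Lemma 6 applies. Let $k\ge2$. We may assume $J$ is connected, and we choose a root. By Lemma 7(b), each layer of $J$ has clique number at most $k-1$.

Place each vertex $v$ of $\Gamma$ in the layer of $\pi(v)$. Along an edge of $\Gamma$, the layer changes by at most one. For $b\ge0$, *band $b$* consists of the vertices of $\Gamma$ in layers
$$b(M+1),\ \dots,\ b(M+1)+M.$$
Let $\delta_b(v)$ be the distance in $\Gamma$ from $v$ to the union of the bands before $b$, or $\infty$ if there is no such path. Call a vertex $v$ of band $b$

- a *barrier* vertex if $\delta_b(v)\le M$;
- a *seam* vertex if $\delta_b(v)=M+1$;
- a *bulk* vertex if $\delta_b(v)>M+1$.

We need two facts.

**(F1)** Every vertex with $1\le\delta_b\le M$ lies in band $b$, and not in its last layer. This holds because layers change by at most one along edges.

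**(F2)** Let $D$ be a component of the subgraph of $\Gamma$ induced by bands $b,b+1,\dots$. Then the barrier and seam vertices of band $b$ in $D$ lie within distance $(M+2)r$, in $G$, of a union of at most $k$ paths $P_j$.

To see (F2), note that each such vertex is within $M+1$ steps in $\Gamma$ of a neighbour $u$ of $D$ in layer $b(M+1)-1$. By Lemma 7(a) applied to $\pi(D)$, there are at most $k$ possible values of $\pi(u)$.

We label the barriers, then the bulk, then the seams. In each use of Observation 5, $B$ is the set of vertices labelled so far.

**Step 1: barriers.** By (F1), barrier vertices of different bands are nonadjacent. So (F2) and Lemma 6 give a bounded 1-labelling of the subgraph induced by all barrier vertices. Give each barrier vertex $v$ of band $b$ the additional label $\delta_b(v)$. Adding labels preserves boundedness.

**Step 2: bulk.** Let $W_b$ consist of the bulk of band $b$ and the barrier of band $b+1$. These sets partition the non-seam vertices, and no edge joins two of them. Indeed, the barrier and bulk of one band are nonadjacent. An edge from band $b$ to band $b+1$ starts outside the barrier, by (F1), and ends in the barrier.

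For $j=M,M-1,\dots,0$ in turn, let $A$ be the set of bulk vertices in layers congruent to $j$ modulo $M+1$. A connector contains no seam vertex, so it lies in a single $W_b$. Its ends are therefore both in layer $b(M+1)+j$, and its interior lies in later layers. The images of its ends under $\pi$ are equal or adjacent: by hypothesis if the interior is empty, and by Lemma 7(a) otherwise.

Thus each component of $\Gamma_A$ satisfies the induction hypothesis, with a single layer of $J$ in place of $J$ and a larger but bounded $r$. So $\Gamma_A$ has a bounded 2-labelling. Use Observation 5 to extend our labelling to $A$.

**Step 3: seams.** Let $A$ be the set of all seam vertices. Consider a connector, and let $b$ be the later of the bands containing its ends. If it visited a band before $b$, then $\delta_b$ would pass from $M+1$ to $0$ along it. By (F1) and Step 1, its interior would carry all of the labels $1,\dots,M$, contrary to the definition of a connector.

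So both ends lie in band $b$, and in the same component $D$ as in (F2). Consequently, (F2) applies to every component of $\Gamma_A$. Lemma 6, with a larger but bounded $r$, gives a bounded 1-labelling of $\Gamma_A$. Observation 5 completes the labelling of $\Gamma$.

We used Observation 5 only $M+2$ times, so the final bound depends only on $t,k,r$. ∎

**Proof of Theorem 1.** Apply Proposition 8 with $\Gamma=G$, $r=1$, $J=J_1$ and $k=w+1$, where $\pi(v)=i$ for $v\in P_i$. This gives an $N$-bounded 2-labelling of $G$, with $N$ depending only on $t$. By Lemma 3, any lists of size 3 admit a colouring of weak diameter at most $3N+2$. ∎

## 6. Further consequences

Proposition 8 also applies with $\Gamma=G^r$, $J=J_{3r}$ and $\pi=\mu_r$. Indeed, suppose $d(u,v)\le r$ and $i=\mu_r(u)<\mu_r(v)=j$. The $r$-balls around $u$ and $v$ both lie in $G_i$, so $d_i(P_i,P_j)\le3r$. Hence $G^r$ has a 2-labelling bounded in terms of $t$ and $r$.

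Colour each vertex $v$ with an element of $\{1,2,3\}\setminus\lambda(v)$. Every monochromatic path of $G^r$ is then open, so $G^r$ has a 3-colouring of bounded weak diameter. This is the theorem of [4] that $K_t$-minor-free graphs have asymptotic dimension at most 2.

**Theorem 9.** *For all $t\ge2$ and $N_0\ge0$ there is $N$ with the following property. Let some vertices of a $K_t$-minor-free graph $G$ be precoloured with weak diameter at most $N_0$, and give the other vertices lists of size 3. Then the precolouring extends, from these lists, to a colouring of weak diameter at most $N$. If $G$ has treewidth at most $t-2$, lists of size 2 suffice.*

*Proof.* Put $r=N_0+2$ and take an $N'$-bounded 2-labelling of $G^r$ as above. Remove the labels from each precoloured vertex, and give it the list containing only its colour.

Consider a path of $G$ that is now open and whose lists share a colour. Each precoloured subpath has its ends at distance at most $N_0$. So the other vertices, if any, form a path of $G^r$ that was open in the original labelling. The ends of the whole path are therefore at distance at most $N'+2r$, and Lemma 3 applies.

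Now suppose $G$ has a rooted tree-decomposition of width at most $t-2$. Take $P_1,\dots,P_n$ to be the single vertices, ordered by the depth of their topmost bags. The bags meeting $C_i$ form a subtree whose top is the topmost bag of $P_i$. Every neighbour of $C_i$ occurs in this subtree and precedes $P_i$, so it lies in that bag. Hence (P) holds.

For this partition, Lemma 6 holds with no labels at all: a connected subgraph of $G^r$ lying within distance $r$ of $k$ vertices has weak diameter at most $3kr$. The proof of Proposition 8 then yields a 1-labelling, and the argument above works with lists of size 2. ∎

Graphs excluding a fixed planar minor have bounded treewidth [14]. So the last assertion of Theorem 9 gives [5, Theorem 1.4], the second main theorem of that paper.

## References

1. I. Abraham, C. Gavoille, A. Gupta, O. Neiman and K. Talwar, *Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs*, arXiv:1311.3048.
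2. T. Andreae, *On a pursuit game played on graphs for which a minor is excluded*, J. Combin. Theory Ser. B 41 (1986).
3. G. Bell and A. Dranishnikov, *Asymptotic dimension*, arXiv:math/0703766.
4. M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot and A. Scott, *Asymptotic dimension of minor-closed families and Assouad–Nagata dimension of surfaces*, J. Eur. Math. Soc. 26 (2024), 3739–3791.
5. J. Crouch and C.-H. Liu, *Weak diameter choosability of graphs with an excluded minor*, arXiv:2310.17795.
6. M. Distel, *Proper minor-closed classes of graphs have Assouad–Nagata dimension 2*, arXiv:2308.10377.
7. A. Dranishnikov, *On asymptotic dimension of amalgamated products and right-angled Coxeter groups*, arXiv:0705.2546.
8. V. Dujmović, P. Morin and D. R. Wood, *Layout of graphs with bounded tree-width*, SIAM J. Comput. 34 (2005).
9. Z. Dvořák and S. Norin, *Weak diameter coloring of graphs on surfaces*, arXiv:2111.07147.
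10. J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich and S. Siebertz, *On the generalised colouring numbers of graphs that exclude a fixed minor*, arXiv:1602.09052.
11. H. A. Kierstead and D. Yang, *Orderings on graphs and game coloring number*, Order 20 (2003).
12. A. Kündgen and M. J. Pelsmajer, *Nonrepetitive colorings of graphs of bounded tree-width*, Discrete Math. 308 (2008).
13. C.-H. Liu, *Assouad–Nagata dimension of minor-closed metrics*, arXiv preprint (2023).
14. N. Robertson and P. D. Seymour, *Graph minors. V. Excluding a planar graph*, J. Combin. Theory Ser. B 41 (1986).
15. N. Robertson and P. D. Seymour, *Graph minors. XVI. Excluding a non-planar graph*, J. Combin. Theory Ser. B 89 (2003).
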